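\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{remark}{\bf Remark}
\newtheorem{example}{\bf Example}
\newtheorem*{conjecture}{\bf Conjecture}

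\begin{document}

\title[Small deformations of complex solvmanifolds]
{Small deformations of complex solvmanifolds and Stein left-invariant complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, the compact complex solvmanifolds $M=\Gamma\backslash G$ which have non-left-invariant small deformations: they are exactly those with $\dim H^1(M,\cO)>\dim\g/[\g,\g]$. The same inequality characterizes those having small deformations with non-Stein universal covering. We also show that a left-invariant complex structure $J$ on a simply connected solvable Lie group is Stein if and only if $\tr(J\ad[X,JX])\ge0$ for all $X$, and that the group is then biholomorphic to the product of a bounded homogeneous domain and a complex vector space.
\end{abstract}

\section{Introduction}

A complex structure on a simply connected real Lie group $G$ is {\em left-invariant} when all left translations are holomorphic. It then descends to $\Gamma\backslash G$ for any discrete subgroup $\Gamma$. We call a compact complex manifold {\em left-invariant} if it is biholomorphic to a quotient of this kind. By a {\em complex solvmanifold} we mean a compact quotient $\Gamma\backslash G$ in which $G$ is a simply connected complex solvable Lie group. When we say that a deformation of $\Gamma\backslash G$ is not left-invariant, we thus exclude every Lie group, not only $G$, and every biholomorphic identification.

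Nakamura \cite{N} divided the three-dimensional complex solvmanifolds into four types. Type (3b) consists of those for which $G$ is not nilpotent and $\dim H^1(M,\cO)=3$. Hasegawa stated the following result and conjecture.

\begin{theorem}[{\cite[Theorem 4]{H}}]\label{old}
A complex solvmanifold of type {\rm(3b)} has a continuous family of small deformations which are not induced by left-invariant complex structures on $G$.
\end{theorem}

\begin{conjecture}[\cite{H}]
{\rm(i)} A simply connected unimodular solvable Lie group with a left-invariant complex structure is Stein, and is biholomorphic to $\C^n$ if it is nilpotent. {\rm(ii)} On nilmanifolds, left-invariance is preserved by small deformations.
\end{conjecture}

The nilpotent case of (i) was proved by Hasegawa, Rollenske, Sillari, Tomassini and Wehler \cite{HRSTW}. Part (ii) follows from the work of Rollenske \cite{Ro} and the theorem of Hasegawa, Sillari and Tomassini \cite{HST} on Dolbeault cohomology. The solvable case of (i) was disproved by Kanda \cite{Ka}, with an example on the very group which occurs in type (3b).

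Kanda's example affects Theorem \ref{old} as well. The argument in \cite{H} combines Kodaira's deformations with non-Stein universal covering \cite{N} with the assertion that every left-invariant complex structure on $G$ gives $\C^3$, and the example contradicts this assertion. Two questions are therefore left. Which left-invariant complex structures on solvable groups are Stein? Which complex solvmanifolds have non-left-invariant small deformations?
\smallskip

In Section 3 we answer the first question. For any simply connected solvable $G$, unimodular or not, $(G,J)$ is Stein if and only if
$$\tr(J\circ\ad[X,JX])\ge0\qquad\text{for all }X\in\g .$$
It is then a product of a bounded homogeneous domain and a vector space, and it is $\C^n$ if and only if these traces all vanish (see Theorem \ref{stein}). This contains the $\C^n$ statement of \cite{HRSTW}. For groups with a lattice and an abelian ideal of codimension two with non-abelian quotient, a criterion for $(G,J)\cong\C^n$ was found by Cao and Zheng \cite{CZ}.

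In Sections 4 and 5 we answer the second question. For a complex solvmanifold $M=\Gamma\backslash G$ of any dimension, all small deformations are left-invariant if and only if they all have Stein universal covering, if and only if
$$\dim H^1(M,\cO)=\dim\g/[\g,\g]$$
(see Theorem \ref{main}). In particular Theorem \ref{old} is true, in the stronger sense explained above. The non-left-invariant deformations which we construct are covered by $\C^n$, while our non-Stein family in dimension three turns out to be left-invariant (see Remark \ref{kod}). For non-invariant deformations of compact Lie groups we refer to Ishida and Kasuya \cite{IK}.

\section{Preliminaries}

Let $G$ be a simply connected solvable Lie group of dimension $2n$ with a left-invariant complex structure $J$. We use the same letter for an additive character of a group and for its differential. Recall that connected Lie subgroups of a simply connected solvable group are closed and simply connected.

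Let $G_\C$ be the simply connected group of $\g_\C=\g\otimes\C$, and let $H$ be the connected subgroup with Lie algebra $\h=\{X+\ii JX\mid X\in\g\}$. Put $\X=G_\C/H$, with base point $o$. By Snow \cite{Sn}, the map $\Phi:G\to\X$, $g\mapsto g\cdot o$, is a holomorphic covering of an open orbit $\Omega$.

We need coordinates on $\X$. Take a complete flag of ideals $\g_\C=\fa_0\supset\dots\supset\fa_{2n}=0$ passing through $[\g_\C,\g_\C]$. Omitting repetitions among the $\h+\fa_i$, we get subalgebras $\g_\C=\h_0\supset\dots\supset\h_n=\h$, with $\h_k=\h+[\g_\C,\g_\C]$ for some $k$. Given $j$, let $i$ be the index with $\h_{j-1}=\h+\fa_i$ and $\h_j=\h+\fa_{i+1}$. Choose $v_j\in\fa_i\setminus\fa_{i+1}$, and let $\alpha_j$ be the character of $\g_\C$ on $\fa_i/\fa_{i+1}$. Then $\alpha_j=0$ for $j\le k$, and $v_j\in[\g_\C,\g_\C]$ for $j>k$.

Denote the corresponding connected groups by $A_i$ and $H_j$. The space $H_{j-1}/H_j$ is simply connected and $A_i$ acts transitively on it, so it equals $A_i/A_{i+1}\cong\C$. Hence
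$$s(z)=\exp(z_1v_1)\cdots\exp(z_jv_j)$$
identifies $\C^j$ with $\X_j=G_\C/H_j$. The same construction shows that any quotient of a simply connected complex solvable group by a connected complex subgroup is some $\C^m$, and that the projection has a holomorphic section.

Let $\lambda_j$ be the character of $\g_\C$ which equals $\alpha_j$ on $\h_k$ and vanishes on $v_1,\dots,v_k$. It vanishes on all the $v_i$. An element $h\in H_j$ acts on $H_{j-1}/H_j$ as multiplication by $e^{\alpha_j(h)}=e^{\lambda_j(h)}$. Therefore $G_\C$ acts on $\X_k$ by translations, and on $\X$ by
\begin{equation}\label{tri}
z_j\longmapsto e^{\lambda_j(g)}z_j+b_j(g,z_1,\dots,z_{j-1}).
\end{equation}
Put $\lambda=\sum\lambda_j$; its restriction to $\h$ is the trace of $\h$ on $\g_\C/\h$. Put also $\tau=\tr\ad$ on $\g$, and define a left-invariant $2$-form by
$$\omega_J(X,Y)=\tfrac12\tr(J\circ\ad[X,Y]).$$
For unimodular $G$ this is, up to a constant factor, Koszul's canonical form \cite{Ko}. For $j\ge k$, let $\cP_j$ be the ring of functions on $\X_j$ which are polynomials in $z_i,\bar z_i$ $(k<i\le j)$ with coefficients smooth in $z_1,\dots,z_k$.

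\begin{lemma}\label{P}
There is a real function $P\in\cP_n$ such that $\Omega$ is a connected component of $\{P\ne0\}$, $P(o)=1$, and
$$P(g\cdot z)=e^{2\re\lambda(g)-\tau(g)}P(z)\quad(g\in G),\qquad
\omega_J=-\ii\partial\db\log(P\circ\Phi).$$
If $\tau=0$ and $\lambda|_\h=0$, then $\omega_J=0$.
\end{lemma}

\begin{proof}
For $g\in G_\C$, let $\hat P(g)$ be the real determinant of the map $\g\to\g_\C/\h\cong\g$ induced by $\Ad(g^{-1})$. It is non-zero exactly when the $G$-orbit of $gH$ is open. For $a\in G$ and $h\in H$ we have $\hat P(agh)=e^{-\tau(a)-2\re\lambda(h)}\hat P(g)$. So $P(gH)=e^{2\re\lambda(g)}\hat P(g)$ is well defined and transforms as stated. We have $P(z)=\hat P(s(z))$, and this lies in $\cP_n$ because $\ad v_j$ is nilpotent for $j>k$.

Now $\log(P\circ\Phi)$ is the character $\chi=2\re\lambda-\tau$. Hence $\ii\partial\db\chi(X,Y)=\frac12\chi(JZ)$, where $Z=[X,Y]$. Since $\lambda(Z)=0$,
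$$\lambda(JZ)=-\ii\lambda(Z+\ii JZ)=-\tfrac{\sqrt{-1}}2\tr\bigl((1-\ii J)\ad(Z+\ii JZ)\bigr).$$
Taking real parts gives $\chi(JZ)=-\tr(J\ad Z)$. The first equality also gives the last assertion.
\end{proof}

We use Oka's theorem in the following form (see \cite[Chapter 2]{JP}). An unramified domain over $\C^m$ is Stein if and only if $-\log$ of the boundary distance is plurisubharmonic (or identically $-\infty$). The same then holds for the boundary distance in any fixed complex direction. Consequently a covering of such a domain is Stein if and only if the domain is, and an increasing union of Stein open subsets of such a domain is Stein. Part (i) of the next lemma is due to Hartogs.

\begin{lemma}\label{hartogs}
Let $Y$ be a simply connected unramified domain over $\C^{m}$, and let $(y,w)$ denote points of $Y\times\C$.

{\rm(i)} If $\psi:Y\to\C$ is smooth and $\{w\ne\psi(y)\}$ is Stein, then $\psi$ is holomorphic.

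{\rm(ii)} Let $\delta=\im(e^{-\sqrt{-1}\vartheta(y)}w)-\rho(y)$, with $\vartheta,\rho$ smooth and real. If $\{\delta>0\}$ is Stein, then $Y$ is Stein and $-\log\delta$ is plurisubharmonic. Moreover $\delta=e^ur$, where $u$ is pluriharmonic and $-r$ is plurisubharmonic.
\end{lemma}

\begin{proof}
(i) The function $-\log|w-\psi|^2$ is plurisubharmonic, and harmonic in $w$. So the mixed terms of its Levi form vanish, that is, $1/(w-\psi)$ is holomorphic in $y$.

(ii) Since $\delta$ is the boundary distance in the $w$-direction, $-\log\delta$ is plurisubharmonic. Fix $y_0\in Y$. Multiplying $w$ by a local holomorphic unit, we may assume that $\vartheta$ and $d\vartheta$ vanish at $y_0$. At a point over $y_0$ with $\delta=1$ and $\re w=s$ we then have $\partial\db\delta=-s\,\partial\db\vartheta-\partial\db\rho$. Every $(1,0)$-vector $\xi$ at $y_0$ lifts to $\ker\partial\delta$, so
$$s\,\partial\db\vartheta(\xi,\bar\xi)+\partial\db\rho(\xi,\bar\xi)\ge0\qquad\text{for all }s\in\R .$$
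Thus $\vartheta$ is pluriharmonic, and $\vartheta=\im f$ with $f$ holomorphic on $Y$. Put $\tilde w=e^{-f}w$ and $r=e^{-\re f}\delta=\im\tilde w-\tilde\rho(y)$. The same inequality, now with $\vartheta=0$, shows that $\tilde\rho$ is plurisubharmonic, and hence so is $-r$. Finally, $Y\times\C$ is an increasing union of translates of $\{r>0\}$ in the variable $\tilde w$. So it is Stein, and so is $Y$.
\end{proof}

We also use averaging, as in Belgun \cite{B}. Let $M=\Gamma\backslash G$ be compact with a left-invariant complex structure, and give it invariant volume one. For a form $\zeta$ on $M$, let $\Av\zeta$ be the left-invariant form obtained by integrating the coefficients of $\zeta$ in a left-invariant frame. For a unitary character $\kappa$ of $G$ which is trivial on $\Gamma$, put
$$p_\kappa\zeta=\kappa\Av(\bar\kappa\zeta).$$
We have $\int_MXf=0$ for $X\in\g$, and $d\kappa/\kappa$ is left-invariant. Hence the projections $p_\kappa$ commute with $d$, with the decomposition into types, and with multiplication by left-invariant forms. Also $p_\kappa p_{\kappa'}=0$ for $\kappa\ne\kappa'$.

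\section{Stein left-invariant complex structures on solvable Lie groups}

\begin{theorem}\label{stein}
Let $J$ be a left-invariant complex structure on a simply connected solvable Lie group $G$ of dimension $2n$. The following are equivalent:
\begin{itemize}
\item[(a)] $(G,J)$ is Stein;
\item[(b)] $\tr(J\circ\ad[X,JX])\ge0$ for all $X\in\g$, that is, $\omega_J\ge0$;
\item[(c)] $(G,J)$ is biholomorphic to $D\times\C^{n-d}$, where $D\subset\C^d$ is a bounded homogeneous domain and $2d$ is the rank of $\omega_J$.
\end{itemize}
In particular, $(G,J)$ is biholomorphic to $\C^n$ if and only if $\omega_J=0$.
\end{theorem}

\begin{proof}
Bounded homogeneous domains are Stein, so (c) implies (a). If (b) holds, then by Lemma \ref{P} the function $\max(-\log P,0)+|z|^2$ is a plurisubharmonic exhaustion of $\Omega$. So $\Omega$ and its covering $G$ are Stein. The last assertion follows from the equivalences and Liouville's theorem. We now assume (a), and prove (b) and (c) in four steps.
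\smallskip

\noindent[Step 1] {\em $G$ is a tower of lines and half-planes.}
\smallskip

Let $G_j$ be the identity component of the stabilizer in $G$ of the base point $o_j\in\X_j$. Then $Y_j=G/G_j$ is a simply connected unramified domain over $\X_j=\C^j$. We have $Y_n=G$. We also have $Y_k=\C^k$, since $G$ acts on $\X_k$ by translations with an open orbit.

Let $j>k$. By \eqref{tri}, $G$ acts on $Y_{j-1}\times\C$, and $Y_j$ covers an open orbit $W_j$ there. The fiber of $W_j$ over the base point is an open orbit $F$ of the connected group $S$ of affine maps of $\C$ induced by $G_{j-1}$. According to the dimension $2$, $1$ or $0$ of the group of translations in $S$, there are three cases.
\begin{itemize}
\item[(A)] $S$ contains all translations, and $W_j=Y_{j-1}\times\C$.
\item[(B)] $S$ is generated by the translations along a real line and the positive dilations about a point of that line, and $F$ is a half-plane. Then $W_j=\{\delta_j>0\}$ with $\delta_j$ as in Lemma \ref{hartogs}(ii), and $\delta_j(g\cdot p)=e^{\re\lambda_j(g)}\delta_j(p)$.
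\item[(C)] $S$ is abelian with a fixed point, and $W_j=\{w\ne\psi(y)\}$.
\end{itemize}

Suppose that $Y_j$ is Stein; then so is $W_j$. In case (C), the graph of $\psi$ would be a $G$-invariant complex hypersurface, by Lemma \ref{hartogs}(i). The holomorphic vector fields induced by $\g$, and hence those induced by $\g_\C$, would be tangent to it. This is impossible, because $G_\C$ is transitive on $\X_j$. In cases (A) and (B), $Y_{j-1}$ is Stein and $W_j$ is simply connected, so that $Y_j=W_j$.

By descending induction, only (A) and (B) occur, and every function $-\log\delta_j$ is plurisubharmonic. By ascending induction, each $Y_j$ is a domain in $\X_j$. In particular $\Phi$ is injective.
\smallskip

\noindent[Step 2] {\em Proof of {\rm(b)}.}
\smallskip

Call a real function $Q\in\cP_j$ {\em admissible} if $Q(o_j)>0$ and each $g\in G$ multiplies $Q|_{Y_j}$ by a positive constant. We claim that then
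\begin{equation}\label{dec}
\log Q=\sum_i m_i\log\delta_i+(\text{a pluriharmonic function})\quad\text{on }Y_j,\qquad m_i\ge0,
\end{equation}
where $i\le j$ runs over the indices of type (B). For $j=k$ this holds because $\log Q$ is affine.

Let $j>k$, and let $Q_0$ be the restriction of $Q$ to the line over $o_{j-1}$. It is a non-zero polynomial in $z_j,\bar z_j$, which each element of $S$ multiplies by a constant. For a translation the constant is $1$, as the terms of top degree show.

In case (A), $Q_0$ is therefore constant. By equivariance $Q|_{Y_j}$ is independent of $z_j$, and we apply induction to $Q|_{z_j=0}$.

In case (B), $Q_0$ is a homogeneous polynomial in $\delta_j$, of degree $m\ge0$ say. By equivariance, $Q=Q'\delta_j^m$ on $Y_j$, where $Q'$ is a positive function on $Y_{j-1}$ which each $g\in G$ multiplies by a constant. Let $c\in\cP_{j-1}$ be the coefficient of the monomial $z_j^m$ in $Q$. On $Y_{j-1}$ we have $|c|=2^{-m}Q'$. Hence $|c|^2$ is admissible, and
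$$\log Q=m\log\delta_j+\tfrac12\log|c|^2+\text{const}.$$
This proves \eqref{dec} by induction. Taking $Q=P$, we obtain
\begin{equation}\label{om}
\omega_J=\sum_i m_i\,(-\ii\partial\db\log\delta_i)\ge0 .
\end{equation}

\noindent[Step 3] {\em The kernel of $\omega_J$ defines a holomorphic foliation.}
\smallskip

The computation here is a Lie algebra form of the curvature computation for Monge--Amp\`ere foliations (cf.\ \cite{Bu}). Since $\omega_J$ is closed and of type $(1,1)$, its kernel $\fk$ is a $J$-invariant subalgebra. The corresponding subgroup $K$ is a closed complex submanifold of $G$, and so is Stein.

Let $X\in\fk$, and let $a,b$ be the endomorphisms of $\g/\fk$ induced by $\ad X$ and $\ad JX$. They are infinitesimally symplectic for $\omega_J$. So their $J$-antilinear parts $a_-,b_-$ are symmetric for the inner product $\omega_J(\cdot,J\cdot)$. The vanishing of the Nijenhuis tensor gives $bJ-Jb=JaJ+a$, that is, $b_-=Ja_-$. Hence
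$$\tr(J[a,b])=\tr(J[a_-,b_-])=2\tr(a_-^2),$$
and
$$0=2\omega_J(X,JX)=\tr_{\fk}(J\ad[X,JX])+2\tr(a_-^2).$$
The first term is non-negative by Step 2 applied to $K$. Therefore $a_-=0$. This means that $\h'=\h+\fk_\C$ is a subalgebra of $\g_\C$.
\smallskip

\noindent[Step 4] {\em Proof of {\rm(c)}.}
\smallskip

Let $H'$ be the connected subgroup with Lie algebra $\h'$. A holomorphic section of $G_\C\to G_\C/H'$ trivializes the bundle $\X\to G_\C/H'$, whose fiber is $L=H'/H\cong\C^{n-d}$.

Since $\g\cap\h'=\fk$, the orbit $K\cdot o$ is a connected component of $L\cap\{P\ne0\}$. It is simply connected because $\Phi$ is injective, and $\log P$ is pluriharmonic on it. So $P=|f|^2$ there, with $f$ holomorphic. By Rad\'o's theorem, the extension of $f$ by zero is holomorphic on $L$. As $df/f$ is exact on the complement $K\cdot o$ of its zero set, this zero set is empty. Hence $K\cdot o=L$.

It follows that $\Omega$ is a union of fibers, and that $G\cong\Omega\cong D\times\C^{n-d}$, where $D=G/K$ is an open orbit in $G_\C/H'$. The form $\omega_J$ descends to an invariant K\"ahler form on $D$.

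Any holomorphic map $\C\to D$ lifts to $G$. Write $\delta_i=e^{u_i}r_i$ as in Lemma \ref{hartogs}(ii). The negative plurisubharmonic functions $-r_i$ are constant along the lift. By \eqref{om}, $\omega_J$ vanishes along it, so the map to $D$ is constant.

By the theorem of Dorfmeister and Nakajima \cite{DN}, a homogeneous K\"ahler manifold is a holomorphic bundle over a bounded homogeneous domain, whose fiber is the product of a flat homogeneous K\"ahler manifold and a flag manifold. Such a fiber receives non-constant maps from $\C$ unless it is a point. Thus $D$ is a bounded homogeneous domain.
\end{proof}

\begin{corollary}
Let $M=\Gamma\backslash G$ be compact, with $G$ and $J$ as above. The universal covering of $M$ is Stein if and only if the canonical bundle $K_M$ is pseudo-effective. It is $\C^n$ if and only if the first Bott--Chern class of $M$ vanishes, which is the case when some power of $K_M$ is trivial.
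\end{corollary}

\begin{proof}
Here $\tau=0$, so $P^{-1}$ times the Euclidean volume form is $G$-invariant. Thus $\omega_J$ is the curvature form of a metric on $K_M$. If $\omega_J+\ii\partial\db f$ is non-negative, or zero, for some $f\in L^1(M)$, then averaging shows that the same is true of $\omega_J$.
\end{proof}

\section{Real weights of complex solvmanifolds}

From now on $M=\Gamma\backslash G$ is a complex solvmanifold of complex dimension $n$. We write $\g$ for the complex Lie algebra of left-invariant holomorphic vector fields, and $N$ for the nilradical, with Lie algebra $\n$. By Mostow's theorem \cite[Chapter III]{Ra}, $\Gamma\cap N$ is a lattice of $N$, and the image $\Lambda$ of $\Gamma$ is a lattice of the vector group $G/N$. In particular, an element of $(\g/\n)^*$ is determined by the values of its real part on $\Lambda$.

The unitary characters of $G/N$ are the functions
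$$\kappa_\sigma=e^{\bar\sigma-\sigma},\qquad\sigma\in(\g/\n)^*.$$
By a {\em weight} we mean a weight of $\g/\n$ on $\n/[\n,\n]$. We call a weight $\sigma$ {\em real} if $\sigma\ne0$ and $e^{\sigma(\gamma)}\in\R$ for all $\gamma\in\Gamma$. The last condition says that $\kappa_\sigma$ is a function on $M$.

Let $H^1_\sigma$ be the first cohomology of the complex-valued forms on $M$ for the differential $d_\sigma=d+d\sigma\wedge$. For a non-zero weight $\sigma$, fix $T\in\g$ with $\sigma(T)=1$, and put
$$E_\sigma=\{\phi\in\g^*\mid d_\sigma\phi=0,\ \phi(T)=0\},\qquad
\cH_\sigma=\begin{cases}E_\sigma\oplus\kappa_\sigma\overline{E_\sigma}&\text{if $\sigma$ is real,}\\ E_\sigma&\text{otherwise.}\end{cases}$$
For $\phi\in E_\sigma$ we have $e^\sigma\phi=dy$, where $y$ is a holomorphic function on $G$ with
\begin{equation}\label{y}
y(gh)=y(g)+e^{\sigma(g)}y(h),\qquad\kappa_\sigma\bar\phi=e^{-\sigma}d\bar y .
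\end{equation}

\begin{lemma}\label{twist}
Let $\sigma$ be a non-zero weight. Restriction identifies $E_\sigma$ with the non-zero space of those $\ell\in\n^*$ which satisfy $\ell\circ\ad\xi=\sigma(\xi)\ell$ for all $\xi\in\g$. The natural map $\cH_\sigma\to H^1_\sigma$ is an isomorphism.
\end{lemma}

\begin{proof}
The equation $d_\sigma\phi=0$ reads
$$\phi([\xi,\xi'])=\sigma(\xi)\phi(\xi')-\sigma(\xi')\phi(\xi).$$
It shows that $\ell=\phi|_\n$ is as stated, and that $\phi(\xi)=\ell([T,\xi])$. Conversely, by the Jacobi identity, the last formula extends any such $\ell$ to an element of $E_\sigma$. A non-zero $\ell$ exists because $\g$ acts on $\n/[\n,\n]$ by commuting operators.

Let $d_\sigma\zeta=0$. On $G$ we have $e^\sigma\zeta=df$, where $f(\gamma g)=e^{\sigma(\gamma)}f(g)+b(\gamma)$ for $\gamma\in\Gamma$. The form $\zeta$ is $d_\sigma$-exact if and only if the cocycle $b$ is a coboundary. Since $e^\sigma$ is a non-trivial character of the abelian group $\Lambda$, this happens if and only if $b$ vanishes on $\Gamma\cap N$.

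The homomorphism $b|_{\Gamma\cap N}$ extends uniquely to an $\R$-linear map $\n/[\n,\n]\to\C$. Write this map as $\ell_1+\bar\ell_2$, with $\ell_1,\ell_2$ complex linear. Then
$$\ell_1\circ\Ad\gamma=e^{\sigma(\gamma)}\ell_1,\qquad\ell_2\circ\Ad\gamma=e^{\bar\sigma(\gamma)}\ell_2 .$$
Comparing absolute values of eigenvalues, we see that $\ell_1$ and $\ell_2$ lie in the generalized weight space of $\sigma$, and that $\ell_2=0$ unless $\sigma$ is real. The nilpotent parts of the elements of $\Lambda$ kill $\ell_1$ and $\ell_2$, and $\Lambda$ spans $\g/\n$. So $\ell_1$ and $\ell_2$ come from $E_\sigma$. By \eqref{y}, exactly one element of $\cH_\sigma$ gives the map $\ell_1+\bar\ell_2$.
\end{proof}

The next lemma is essentially contained in the computations of Winkelmann \cite{W} and Kasuya \cite{Ks}. We include a short proof.

\begin{lemma}\label{h1}
We have $\dim H^1(M,\cO)\ge\dim\g/[\g,\g]$. Equality holds if and only if every class in $H^{0,1}(M)$ has a left-invariant representative, and this is so if and only if $M$ has no real weight.
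\end{lemma}

\begin{proof}
The $\db$-closed left-invariant $(0,1)$-forms are the conjugates of the elements of $(\g/[\g,\g])^*$. By averaging, they inject into $H^{0,1}(M)$. This gives the inequality and the first equivalence.

Let $\sigma$ be a real weight and $0\ne\phi\in E_\sigma$. The form $\kappa_\sigma\bar\phi$ is $\db$-closed, is fixed by $p_{\kappa_\sigma}$, and is non-zero on $\bar\n$. On the other hand, $p_{\kappa_\sigma}$ kills left-invariant forms, and sends $\db$-exact forms to multiples of $\kappa_\sigma d\bar\sigma$, which vanish on $\bar\n$. So the class of $\kappa_\sigma\bar\phi$ has no left-invariant representative.

Now suppose that there is no real weight. Let $\zeta$ be a $\db$-closed $(0,1)$-form with $\Av\zeta=0$; we must show that it is exact. Consider the holomorphic bundle $\pi:M\to B=\Gamma N\backslash G$ over a torus. For a character $\kappa_\sigma$ of $B$, write $p_{\kappa_\sigma}\zeta=\kappa_\sigma\bar\phi$ with $\phi\in\g^*$. This form is $\db$-closed, so $d_\sigma\phi=0$. If $\sigma=0$, then $\phi=0$ by assumption. If $\sigma\ne0$, then $\phi|_\n=0$, since otherwise $\sigma$ would be a real weight.

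By Fourier expansion on $B$, the functions $\zeta(\bar\xi)$, $\xi\in\n$, therefore have mean zero on every fiber of $\pi$. The fibers are complex parallelizable nilmanifolds, whose Dolbeault cohomology is computed by left-invariant forms (Sakane \cite{Sa}). Hence $\zeta$ is exact on each fiber. The sheaf $R^1\pi_*\cO$ is locally free and commutes with base change, so the Leray sequence shows that $[\zeta]$ comes from $H^1(B,\cO)$. Thus $[\zeta]$ has a left-invariant representative, and this is zero because $\Av\zeta=0$.
\end{proof}

\section{Non-left-invariant small deformations of complex solvmanifolds}

We begin with the case of no real weight. The first half of the proof is Rollenske's argument for nilmanifolds \cite{Ro}.

\begin{proposition}\label{inv}
If $M$ has no real weight, then every sufficiently small deformation of $M$ is given by a left-invariant complex structure on $G$, and is covered by $\C^n$.
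\end{proposition}

\begin{proof}
The holomorphic tangent bundle of $M$ is $M\times\g$. Choose a left-invariant Hermitian metric. On $\g$-valued $(0,q)$-forms, $\Av$ is an orthogonal projection commuting with $\db$. It therefore commutes with $\db^*$ and with the Green operator $\mathcal G$. By Lemma \ref{h1}, the harmonic $\g$-valued $(0,1)$-forms are left-invariant. Kuranishi's complete family \cite{Ku} is obtained by iteration from the equation $\varphi=\varphi_1+\frac12\db^*\mathcal G[\varphi,\varphi]$, with $\varphi_1$ harmonic. So all its members are left-invariant.

For such a member, $\h$ is the graph of a linear map $\bar\g\to\g$ in the direct sum of Lie algebras $\g\oplus\bar\g$. Each element of $\h$ acts on $(\g\oplus\bar\g)/\h\cong\g$ as $\ad\xi$ for some $\xi\in\g$. As $G$ is unimodular, $\tau=0$ and $\tr_\C\ad\xi=0$. Hence $\omega_J=0$ by Lemma \ref{P}, and Theorem \ref{stein} applies.
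\end{proof}

Now let $\alpha$ be a real weight. Fix $T$ with $\alpha(T)=1$ and $0\ne\phi_1\in E_\alpha$, and put
$$e^\alpha\phi_1=dy,\qquad\kappa=\kappa_\alpha,\qquad\eta=\kappa\bar\phi_1=e^{-\alpha}d\bar y,$$
with $y$ as in \eqref{y}. The next proposition extends to all dimensions the phenomenon found by Kodaira \cite{N}.

\begin{proposition}\label{nonstein}
For $t\in\C$, the vector fields $\bar\xi-t\eta(\bar\xi)T$, $\xi\in\g$, span the $(0,1)$-tangent bundle of a complex structure on $M$. For $t\ne0$ its universal covering is not Stein.
\end{proposition}

\begin{proof}
Write $g=g_0\exp(sT)$, with $g_0\in G_0=\ker\alpha\cong\C^{n-1}$ and $s=\alpha(g)$. Then $y(g)=y(g_0)$, because $\phi_1(T)=0$. The map $g\mapsto(g_0,e^{\alpha}+t\bar y)$ is a covering of
$$\{(g_0,w)\in G_0\times\C\mid w\ne t\,\overline{y(g_0)}\}.$$
Its components are annihilated by the given vector fields, which are $\Gamma$-invariant. This proves the first assertion. Since $y$ is not constant on $G_0$, the second follows from Lemma \ref{hartogs}(i).
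\end{proof}

The group $\Gamma$ preserves a lattice of $\n/[\n,\n]$, so the sum of the weights, counted with multiplicity, is zero. Hence there is a non-zero weight $\beta\ne\alpha$. Fix $0\ne\phi_2\in E_\beta$. The restrictions of $\phi_1$ and $\phi_2$ to $\n$ are linearly independent, so we can choose $V\in\n$ with $\phi_1(V)=\phi_2(V)=1$. Put
$$\theta=d\bar\alpha+\eta .$$

\begin{lemma}\label{family}
For $|t|<1$, the vector fields $\bar\xi_t=\bar\xi-t\theta(\bar\xi)V$, $\xi\in\g$, span the $(0,1)$-tangent bundle of a complex structure $M_t$ on $M$. The universal covering of $M_t$ is $\C^n$, and $\alpha,\beta$ are holomorphic on it.
\end{lemma}

\begin{proof}
The function $f=\bar\alpha+e^{-\alpha}\bar y$ on $G$ satisfies $\db f=\theta$ and $f(g\exp sV)=f(g)+\kappa(g)\bar s$. In particular $Vf=0$. Define
$$\Psi(g)=g\exp(tf(g)V).$$
This map preserves each coset $g\exp(\C V)$, and acts on it by $s\mapsto s+t\kappa(g)\bar s+tf(g)$. So it is a diffeomorphism of $G$. For a holomorphic function $F$ on $G\cong\C^n$ we have
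$$\bar\xi(F\circ\Psi)=t\theta(\bar\xi)\,(VF)\circ\Psi,\qquad V(F\circ\Psi)=(VF)\circ\Psi .$$
Thus the $\Gamma$-invariant fields $\bar\xi_t$ define the pull-back by $\Psi$ of the original complex structure. Finally, $\alpha\circ\Psi=\alpha$ and $\beta\circ\Psi=\beta$.
\end{proof}

Consider the finite-dimensional space of $1$-forms
$$\cH=\C\,d\bar\alpha\oplus\cH_\alpha\oplus\cH_\beta .$$
Write $\zeta\in\cH$ as $\zeta'+\zeta''$ according to its types $(1,0)$ and $(0,1)$ on $M$, so that $\zeta'\in E_\alpha\oplus E_\beta$. The forms $d\alpha$ and $d\beta$ are of type $(1,0)$ on $M_t$. Hence taking $(0,1)$-parts on $M_t$ defines maps from $H^1_\alpha$ and $H^1_\beta$ to $H^{0,1}(M_t)$, and so a map $\cH\to H^{0,1}(M_t)$. Let $\cK_t$ be its kernel.

\begin{lemma}\label{kernel}
$\cK_t=\{\zeta\in\cH\mid\zeta''=t\,\zeta'(V)\,\theta\}$.
\end{lemma}

\begin{proof}
Put $\nu=\zeta''-t\zeta'(V)\theta$, so that $\zeta(\bar\xi_t)=\nu(\bar\xi)$. If $\nu=0$, then $\zeta\in\cK_t$. Conversely, suppose that there is a function $F$ on $M$ with
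$$\nu(\bar\xi)=\bar\xi F-t\theta(\bar\xi)VF\qquad\text{for all }\xi\in\g .$$
Write $\nu=a\,d\bar\alpha+\kappa_\alpha\bar\phi+\kappa_\beta\bar\phi'$, with $\phi\in E_\alpha$ and $\phi'\in E_\beta$; here $\phi'=0$ unless $\beta$ is real. The functions $\theta(\bar\xi)$, $\kappa_\alpha$, $\kappa_\beta$ are constant along $N$. Integrating the equation over $M$ therefore gives $a=0$. Next take $\xi\in\n$, multiply by $\bar\kappa_\alpha$ and integrate. Since $\kappa_\alpha\ne\kappa_\beta$, we get $\phi|_\n=0$, and so $\phi=0$. In the same way $\phi'=0$.
\end{proof}

\begin{proposition}\label{noninv}
For $0<|t|<1$, neither $M_t$ nor any of its finite coverings is left-invariant. Each $M_t$ is biholomorphic to $M_s$ for at most countably many $s$.
\end{proposition}

\begin{proof}
A finite covering of $M_t$ arises by the same construction from a subgroup of finite index in $\Gamma$. So for the first assertion it suffices to treat $M_t$. Suppose that $M_t=\Gamma\backslash G'$, where $G'$ is a simply connected Lie group with a left-invariant complex structure. We identify $G'$ with the universal covering of $M_t$, matching the identity elements. In Steps 1 and 2, invariance and averaging refer to $G'$.
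\smallskip

\noindent[Step 1] {\em The forms $d\alpha$ and $d\beta$ are $G'$-invariant.}
\smallskip

The group $G'$ has a solvable lattice, so it is amenable and its Levi factor is compact \cite[Section 4.1]{Z}. Being contractible, $G'$ is therefore solvable. Let $N'$ be its nilradical. Then $\Gamma\cap N'$ is a nilpotent normal subgroup of $\Gamma$, and $\Gamma/(\Gamma\cap N')$ is a lattice of the vector group $G'/N'$.

For $\gamma\in\Gamma\cap N'$, sufficiently long iterated commutators of $\gamma$ with elements of $\Gamma\cap N$ are trivial. So $\Ad\gamma$ is unipotent on $\n/[\n,\n]$, and $\re\alpha(\gamma)=0$. Hence $\re\alpha|_\Gamma$ extends to a real character $\chi$ of $G'$.

The function $u=\re\alpha-\chi$ descends to $M_t$, and $\partial\db u=-\partial\db\chi$ is invariant. By averaging, $\partial\db u=0$, so $u$ is constant. Thus $d\alpha=2\partial\chi$ is invariant. The same argument applies to $\beta$.
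\smallskip

\noindent[Step 2] {\em Two projections.}
\smallskip

By Step 1, $\kappa$ is a non-trivial unitary character of $G'$. The projections
$$p=\Av,\qquad q=\kappa\Av\bar\kappa$$
satisfy $pq=0$, and they commute with $d_\alpha$, $d_\beta$ and the decomposition into types on $M_t$. They act on $H^1_\alpha$ and $H^1_\beta$, and so by Lemma \ref{twist} on $\cH_\alpha$ and $\cH_\beta$. Also $p\,d\bar\alpha=d\bar\alpha$ and $q\,d\bar\alpha=0$. The resulting operators on $\cH$ are compatible with the map to $H^{0,1}(M_t)$, so they preserve $\cK_t$.

The involution $c(\zeta)=\kappa\bar\zeta$ commutes with $d_\alpha$ and satisfies $cpc=q$. It exchanges the two summands $E_\alpha$ and $\kappa\overline{E_\alpha}$ of $\cH_\alpha$, and $c\phi_1=\eta$.

Since $t\ne0$, Lemma \ref{kernel} gives
\begin{equation}\label{zero}
\zeta\in\cK_t\cap(\cH_\alpha\oplus\cH_\beta)\quad\Longrightarrow\quad\zeta'(V)=0\ \text{ and }\ \zeta''=0 .
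\end{equation}
For $\phi\in E_\alpha$, the form $\phi-\phi(V)\phi_2$ lies in $\cK_t$. Applying \eqref{zero} to its images under $p$ and $q$, we see that $p$ and $q$ preserve $E_\alpha$. Hence $p=cqc$ preserves $\kappa\overline{E_\alpha}$ as well.

Now $\phi_1+t\theta\in\cK_t$. Applying $1-p$, we get
$$(1-p)\phi_1+t(1-p)\eta\in\cK_t\cap\cH_\alpha .$$
By \eqref{zero}, $(p\phi_1)(V)=1$ and $p\eta=\eta$. The second equality gives $q\phi_1=cp\eta=\phi_1$, and so $p\phi_1=pq\phi_1=0$. This contradicts the first.
\smallskip

\noindent[Step 3] {\em The family is non-trivial.}
\smallskip

The automorphism group of $\Gamma$ is countable. So it suffices to show that $s=t$ whenever a biholomorphism $F:M_t\to M_s$ has a lift $\tilde F$ commuting with $\Gamma$. In that case $\alpha\circ\tilde F-\alpha$ is a holomorphic function on $M_t$, hence a constant $a$. Then $F^*$ fixes $d\bar\alpha$, and the description by cocycles in Lemma \ref{twist} shows that it acts on $H^1_\alpha$ as the scalar $e^{-a}$. From $\phi_1+s\theta\in\cK_s$ we obtain
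$$e^{-a}(\phi_1+s\eta)+s\,d\bar\alpha\in\cK_t .$$
Comparing the coefficients of $\eta$ in Lemma \ref{kernel} gives $s=t$.
\end{proof}

Lemmas \ref{h1} and \ref{family} and Propositions \ref{inv}, \ref{nonstein} and \ref{noninv} together prove our main result.

\begin{theorem}\label{main}
For a complex solvmanifold $M=\Gamma\backslash G$ of dimension $n$, the following are equivalent:
\begin{itemize}
\item[(a)] every sufficiently small deformation of $M$ is left-invariant;
\item[(b)] every sufficiently small deformation of $M$ has Stein universal covering;
\item[(c)] $\dim H^1(M,\cO)=\dim\g/[\g,\g]$;
\item[(d)] $M$ has no real weight.
\end{itemize}
When they hold, the small deformations come from left-invariant complex structures on $G$ itself, and are covered by $\C^n$.

When they fail, $M$ is the central fiber of two holomorphic families over the unit disc. In the first, no other fiber has Stein universal covering. In the second, all fibers are covered by $\C^n$, uncountably many biholomorphism types occur, and no fiber other than $M$ has a left-invariant finite covering.
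\end{theorem}

\begin{example}
{\rm In dimension three, a non-nilpotent $G$ is $\C^2\rtimes\C$, where $x$ acts by $(y,z)\mapsto(e^xy,e^{-x}z)$. The weights are $\pm x$, and they are real exactly for type (3b). So this is the only one of Nakamura's four types with non-left-invariant small deformations. Taking $\alpha=x$ and $V=e^x\partial_y+e^{-x}\partial_z$, we find that the universal covering of $M_t$ has the global holomorphic coordinates
$$x,\qquad y+t(\bar y+e^x\bar x),\qquad z+t(e^{-2x}\bar y+e^{-x}\bar x).$$
This family proves Theorem \ref{old}.}
\end{example}

\begin{remark}\label{kod}
{\rm For type (3b), the non-Stein structures of Proposition \ref{nonstein} have local holomorphic coordinates $e^x+t\bar y,\ y,\ z$. The transformations
$$(x,y,z)\longmapsto(x+a,\ e^{\bar a}y+b,\ e^{-\bar a}z+c),\qquad a,b,c\in\C,$$
are holomorphic for these structures. They form a simply transitive group, isomorphic to $G$ as a real Lie group. This group contains $\Gamma$, because $e^a$ is real for $a\in\Lambda$. These deformations are therefore left-invariant. For $t\ne0$ their universal covering is that of $(\C^2\setminus\R^2)\times\C$, as in Kanda's example \cite{Ka}. So although (a) and (b) of Theorem \ref{main} are equivalent for $M$, neither property implies the other for an individual deformation.}
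\end{remark}

\begin{thebibliography}{HRSTW}

\bibitem[B]{B} F. A. Belgun, {\em On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. 317 (2000), 1--40.

\bibitem[Bu]{Bu} D. Burns, {\em Curvatures of Monge--Amp\`ere foliations and parabolic manifolds}, Ann. of Math. 115 (1982), 349--373.

\bibitem[CZ]{CZ} K. Cao and F. Zheng, {\em A class of compact complex manifolds covered by Lie groups}, arXiv:2612.16757.

\bibitem[DN]{DN} J. Dorfmeister and K. Nakajima, {\em The fundamental conjecture for homogeneous K\"ahler manifolds}, Acta Math. 161 (1988), 23--70.

\bibitem[H]{H} K. Hasegawa, {\em Small deformations and non-left-invariant complex structures on six-dimensional compact solvmanifolds}, Differential Geom. Appl. 28 (2010), 220--227; numbering as in arXiv:math/0703756.

\bibitem[HRSTW]{HRSTW} K. Hasegawa, S. Rollenske, L. Sillari, A. Tomassini and K. Wehler, {\em Biholomorphism type of left-invariant complex structures on nilpotent Lie groups}, arXiv:2606.31448.

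\bibitem[HST]{HST} K. Hasegawa, L. Sillari and A. Tomassini, {\em Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, arXiv:2607.26786.

\bibitem[IK]{IK} H. Ishida and H. Kasuya, {\em Non-invariant deformations of left-invariant complex structures on compact Lie groups}, arXiv:2004.02523.

\bibitem[JP]{JP} M. Jarnicki and P. Pflug, {\em Extension of Holomorphic Functions}, de Gruyter, 2000.

\bibitem[Ka]{Ka} S. Kanda, {\em A solvmanifold with a left-invariant complex structure whose universal cover is not Stein}, arXiv:2607.07059.

\bibitem[Ks]{Ks} H. Kasuya, {\em de Rham and Dolbeault cohomology of solvmanifolds with local systems}, Math. Res. Lett. 21 (2014), 781--805.

\bibitem[Ko]{Ko} J.-L. Koszul, {\em Sur la forme hermitienne canonique des espaces homog\`enes complexes}, Canad. J. Math. 7 (1955), 562--576.

\bibitem[Ku]{Ku} M. Kuranishi, {\em On the locally complete families of complex analytic structures}, Ann. of Math. 75 (1962), 536--577.

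\bibitem[N]{N} I. Nakamura, {\em Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975), 85--112.

\bibitem[Ra]{Ra} M. S. Raghunathan, {\em Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem[Ro]{Ro} S. Rollenske, {\em Lie-algebra Dolbeault cohomology and small deformations of nilmanifolds}, J. London Math. Soc. 79 (2009), 346--362.

\bibitem[Sa]{Sa} Y. Sakane, {\em On compact complex parallelisable solvmanifolds}, Osaka J. Math. 13 (1976), 187--212.

\bibitem[Sn]{Sn} D. M. Snow, {\em Invariant complex structures on reductive Lie groups}, J. Reine Angew. Math. 371 (1986), 191--215.

\bibitem[W]{W} J. Winkelmann, {\em Complex analytic geometry of complex parallelizable manifolds}, M\'em. Soc. Math. France 72--73 (1998).

\bibitem[Z]{Z} R. J. Zimmer, {\em Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
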